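# Cubic points on $X_0^+(N)$ over arbitrary number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every number field $K$ we find all levels $N$ such that $X_0^+(N)$ has infinitely many points of degree three over $K$. We also list the curves $X_0^+(N)$ of genus at least $5$ that are triple covers of an elliptic curve, both over $\mathbb Q$ and over $\overline{\mathbb Q}$.

## 1. Introduction

Let $C$ be a smooth projective curve over a number field $K$, and let $\Gamma_3'(C,K)$ be the set of points $P\in C(\overline K)$ with $[K(P):K]=3$. Abramovich and Harris [AH] proved that $C$ has infinitely many points of degree at most $3$ over some finite extension of $K$ exactly when it is a cover of degree at most $3$ of $\mathbb P^1$ or of an elliptic curve. Over a prescribed field the question is finer, especially in genus $3$ and $4$ (see [DF], [KV]).

For $K=\mathbb Q$, Jeon [Je] settled the question for $X_0(N)$. Bars and Dalal settled it for $X_0^+(N)=X_0(N)/w_N$ in [BD1], and for $X_0(N)/w_d$ with $N$ square-free in [BD2]. These works concern the base field $\mathbb Q$, as do the studies of maps from $X_0(N)$ to elliptic curves in [DO], [JK] and [DJKO].

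Here we treat $X_0^+(N)$ over all number fields. Write $g$ for its genus and $J_0^+(N)$ for its Jacobian. Isogeny classes carry Cremona's labels.

**Theorem 1.** *Let $K$ be a number field. The set $\Gamma_3'(X_0^+(N),K)$ is infinite if and only if one of the following holds.*

*(i) $g\le 2$, or $N$ appears in this table.*

| $g$ | $N$ |
|---|---|
| 3 | 58, 76, 86, 96, 97, 99, 100, 109, 113, 127, 128, 139, 149, 151, 169, 179, 239 |
| 4 | 84, 88, 92, 93, 115, 116, 129, 135, 137, 147, 155, 159, 215 |
| 5 | 122, 146, 181, 185, 227 |
| 6 | 124, 163, 164, 269 |
| 7 | 162, 196, 243 |
| 10 | 236 |

*(ii) $N\in\{60,66,85,104\}$ and $J_0^+(N)(K)$ is infinite.*

*(iii) $\sqrt D\in K$, where $(N,D)$ appears in this table.*

| $N$ | 70 | 82 | 90 | 108 | 112 | 117 | 153 | 161 | 173 | 175 | 176 | 199 | 207 | 251 | 311 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $D$ | 7 | −1 | −3 | 3 | −1 | −15 | −3 | −3 | 37 | 5 | −1 | 33 | −3 | 5 | −3 |

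*(iv) $E(K)$ is infinite, where $(N,E)$ appears in this table.*

| $E$ | 11a | 14a | 17a | 19a | 20a | 24a | 27a | 36a | 57b |
|---|---|---|---|---|---|---|---|---|---|
| $N$ | 132 | 112 | 102, 187 | 133, 209 | 140 | 144 | 108, 189, 351 | 108 | 114, 171 |

*(v) $\sqrt{-3}\in K$ and $E(K)$ is infinite, where $(N,E)=(108,54b)$ or $(126,21a)$.*

For $K=\mathbb Q$ only (i) occurs, and this is the main theorem of [BD1]. The July 2022 version of that paper omits $84,135,147,162$, which are trigonal over $\mathbb Q$ by Orlić [Or, Theorem 1.1].

Most of the proof goes into the following statement.

**Theorem 2.** *Let $g\ge5$. Then $X_0^+(N)$ has a map of degree $3$ to an elliptic curve over $\mathbb Q$ if and only if $N$ is one of*
$$102,112,114,124,132,133,140,144,146,162,163,171,185,187,189,196,209,236,243,269,351.$$
*Over $\overline{\mathbb Q}$ there are exactly five more levels, namely $126,153,175,176,207$.*

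Maps over $\mathbb Q$ are found with the degree form of Derickx and Orlić [DO]. The other maps are controlled by comparing them with their Galois conjugates. Numerical information on newforms and elliptic curves is that of the standard tables [Cr], [LM]; the main values are collected in Appendix B.

## 2. General considerations

In this section $X$ is a curve of genus $g\ge2$ over $K$ with a $K$-point, and $(J,\Theta)$ is its Jacobian. We write $W_d\subset\operatorname{Pic}^dX$ for the locus of effective classes.

An *elliptic curve in $J$* is a one-dimensional abelian subvariety $A\subset J_{\overline K}$. Its *degree* is $d(A)=\Theta\cdot A$. Dualizing the inclusion gives a map $f_A:X\to A$ of degree $d(A)$, with the same field of definition as $A$. Every map of prime degree to an elliptic curve is of this form, up to an isomorphism of the target.

For an abelian subvariety $B$, put $\chi(B)=\chi(\Theta|_B)$. We use the following standard facts [BL, Chapter 12].

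- Complementary subvarieties have the same $\chi$, and $\chi(B)>1$ if $B\neq0,J$.
- An elliptic curve $A$ meets its complement in $A[d(A)]$.
- If $A,A'$ are orthogonal elliptic curves, then $\chi(A+A')=d(A)d(A')/|A\cap A'|$.

Call a translate $T\subset W_3$ of $A$ *moving* if a general $t\in T$ is the class of a unique effective divisor $D_t$, this divisor is reduced, and the $D_t$ have no common point. The family $D_t$ extends to all $t\in T$.

**Lemma 3.** *If $X$ has a map of degree $3$ over $K$ to $\mathbb P^1$ or to an elliptic curve of positive rank, then $\Gamma_3'(X,K)$ is infinite.*

*Conversely, suppose that $g\geq4$, that $X$ has no function of degree $3$ over $K$, and that $\Gamma_3'(X,K)$ is infinite. Then some elliptic curve $A\subset J$, defined and of positive rank over $K$, has a moving translate. If $g\ge5$, then $d(A)=3$.*

*Proof.* For $\mathbb P^1$ the first assertion is Hilbert's irreducibility theorem. For an elliptic curve it holds because a reducible fibre contains a point of the finite set $X(K)$.

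For the converse, view a cubic point as a $K$-irreducible divisor $D$. If $h^0(D)\ge2$, then $|D|$ has no base point and yields a function of degree $3$. So these divisors inject into $W_3(K)$. By Faltings [Fa], they are dense in some translate $T\subset W_3$ of a nonzero abelian subvariety $A$. This $A$ is defined over $K$ and has positive rank. By [DF, Proposition 3.3], an abelian variety with a translate in $W_d$, $d\le g-1$, has dimension at most $d/2$. Hence $\dim A=1$. Distinct cubic divisors are reduced and disjoint, so $T$ is moving.

Let $g\geq 5$. We follow the method of [AH]. For general $x\in X$ put $Z_x=\{t:x\in D_t\}$ and $\nu=|Z_x|$. If $\nu=1$, the $D_t$ are the fibres of a map $X\to T$, and $d(A)=3$.

Suppose $\nu\ge2$. Then $x\mapsto Z_x$ is birational onto its image. Otherwise a general $D_t$, which has prime degree and is a union of fibres of this map, would be a single fibre, giving $\nu=1$. So for general $D_t=x+y+z$ we can pick $t_y\in Z_y\setminus Z_x$ and $t_z\in Z_z\setminus Z_x$.

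Let $u,v\in T$ be general. The system $|D_t+D_u|$ has no base point, and its member $D_{t_y}+D_{t+u-t_y}$ contains $y$ but not $x$. Hence $h^0(D_t+D_u)\ge3$. Likewise $D_{t_y}+D_{t_z}+D_{t+u+v-t_y-t_z}$ contains $y,z$ but not $x$. By symmetry, $D_t$ imposes three conditions on $|D_t+D_u+D_v|$. This system of degree $9$ therefore has $h^0\ge6$. Clifford's theorem and Riemann–Roch give $g\le4$, a contradiction. ∎

**Lemma 4.** *Let $g=4$ and suppose that $A$ has a moving translate $T$.*

1. *$d(A)\ne2$.*
2. *$d(A)\le\chi(B)$ for every abelian surface $B\subset J$ containing $A$.*
3. *Let $X\to Y$ be a double cover of a curve of genus $2$. Let $B_1\subset J$ be the image of $\operatorname{Jac}Y$ and $B_2$ the Prym variety. Then $A\not\subset B_2$. If $A\subset B_1$ and $B_2$ is a polarized product $E_1\times E_2$, then $A[2]\cap E_1\neq0$.*

*Proof.* (1) Suppose $d(A)=2$, and take $\mathcal M\in T$. The bundle $f_{A*}\mathcal M$ has rank $2$ and degree $0$, and all its twists of degree $0$ have sections. It is therefore unstable and contains a line bundle of degree $1$. Thus $\mathcal M=\mathcal O(f_A^*e+P)$ for some points $e,P$. Then $P$ lies on every $D_t$, a contradiction.

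(2) By the bound from [DF], the surface $T+B$ is not contained in the theta divisor $W_3$. So $W_3$ cuts on it an effective divisor containing $T$. The residual divisor is nef, and its square is $2\chi(B)-2d(A)$.

(3) We use the following facts from [Mu]. We have $\Theta|_{B_i}\equiv2\Xi_i$ with $\Xi_i$ principal, and $B_1\cap B_2=B_1[2]=B_2[2]$. The theta function pulls back to $B_1\times B_2$ as $\sum_{n=1}^4s_nt_n$, where $(s_n)$ and $(t_n)$ are bases of $H^0(2\Xi_1)$ and $H^0(2\Xi_2)$. So for $\{i,j\}=\{1,2\}$, the map $b\mapsto(\Theta-b)|_{B_i}$ on $B_j$ is the map $\kappa$ defined by $|2\Xi_j|$.

Let $A\subset B_i$. Its degree is even, so it equals $4$ by (1) and (2). Let $A'$ be its complement in $(B_i,\Xi_i)$. Then $A\cap A'=A[2]$, and the divisor $A+A'$ is numerically $2\Xi_i$. For some $b\in B_j$ the divisor $(\Theta-b)|_{B_i}$ contains a translate of $A$, and the residual divisor must be a translate of $A'$. The whole divisor is invariant under $A[2]$, so $\kappa$ is constant on $b+A[2]$.

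On $\operatorname{Jac}Y$ the fibres of $\kappa$ have at most two points, which excludes $j=1$. On $E_1\times E_2$ they are the sets $\{(\pm b_1,\pm b_2)\}$, which forces $A[2]=\{0,2b_1\}\times\{0,2b_2\}$. ∎

The next three lemmas restrict the elliptic curves of degree $3$. The first refines Castelnuovo's inequality.

**Lemma 5.** *Let $A\ne A'$ have degree $3$, and let $n$ be the degree of $f_{A'*}f_A^*:A\to A'$. Then*
$$g-1\le\chi(A+A')=\frac{9-n}{|A\cap A'|}.$$
*In particular, if $g\geq11$ there is at most one elliptic curve of degree $3$.*

*Proof.* The pull-back of $\Theta$ to $A\times A'$ has Euler characteristic $9-n$, which gives the equality. Since $3$ is prime, $X$ maps birationally onto a curve $C\subset A\times A'$, and $C^2=2(9-n)$. This map factors through the isogeny $(A+A')^\vee\to A\times A'$ of degree $|A\cap A'|$. The preimage of $C$ consists of $|A\cap A'|$ translates of the image $\widetilde C$ of $X$. So $\widetilde C^2=C^2/|A\cap A'|$, and adjunction gives the inequality. ∎

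**Lemma 6.** *Let $d(A)=3$, and let $w$ be an involution of $X$ with $\phi$ fixed points.*

1. *If $w$ acts on $A$ as $+1$, then $\phi=0$. If it acts as $-1$, then $\phi\ge4$.*
2. *If $wA\ne A$, then $a=f_{A*}w^*f_A^*$ is an integer, and $a^2\le10-g$, $\phi\le6-2a$, $g(X/w)\le4$.*

*Proof.* Put $f=f_A$. In (1) we have $f\circ w=\pm f+e$. With the plus sign, $e\ne0$ because $\deg f$ is odd, so $\phi=0$. With the minus sign, $w$ preserves four fibres of odd degree and has a fixed point in each.

In (2), $a$ is self-adjoint, hence an integer, and Lemma 5 bounds it. The map $f-f\circ w$ has degree $6-2a$ and vanishes at the fixed points. The image $C$ of $(f,f\circ w)$ in $A\times A$ is symmetric, with $C^2=18-2a^2$ and $C\cdot\Delta=6-2a$. Its image in $\operatorname{Sym}^2A$ is birational to $X/w$. By adjunction it has arithmetic genus $4-a(a-1)/2\le 4$. ∎

**Lemma 7.** *Let $K=\mathbb Q$ and $g\ge5$. Let $A_+,A_-\subset J$ be elliptic curves over $\mathbb Q$ without CM, isogenous over a quadratic field $L$ but not over $\mathbb Q$. Suppose $A_++A_-$ contains an elliptic curve $A\neq A_\pm$ of degree $3$. Then one of the following holds.*

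*(a) $\{d(A_+),d(A_-)\}$ is $\{2,4\}$, $\{4,8\}$, $\{2,10\}$ or $\{4,20\}$. In the case $\{4,8\}$, each $f_{A_\pm}$ is the sum of a map $X\to A_\pm$ over $L$ and its conjugate.*

*(b) $d(A_+)=d(A_-)=6s$ for an integer $s$, and $j(A_+)=j(A_-)$. Moreover:*

- *$s\mid a_\ell(A_\pm)$ for all good primes $\ell\nmid s$ inert in $L$;*
- *if $s$ is even, then $\mathbb Q(A_\pm[2])=L$;*
- *if an automorphism of $X$ acts on $A_+$ and $A_-$ by opposite signs, then $s=1$.*

*Proof.* Let $R\in\operatorname{End}(A_++A_-)\otimes\mathbb Q$ be the isometry equal to $\pm1$ on $A_\pm$. The curve $A$ is defined over $L$, and its conjugate is $A'=RA$. Since $d(A)=d(A')$, the quasi-isogeny $R:A\to A'$ has degree $1$. So it equals $\varphi/s$, where $\varphi$ generates $\operatorname{Hom}(A,A')$ and is cyclic of degree $s^2$. Write $f_{A'*}f_A^*=t\varphi$. Then $n=t^2s^2\le5$ by Lemma 5.

The curve $A_\pm$ is the image of
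$$A\xrightarrow{(s,\pm\varphi)}A\times A'\longrightarrow J.$$
The first arrow has kernel $A[s]\cap\ker\varphi$, of order $s$. If $A\cap A'=0$, then $A_+\cong A_-$ over $L$, and
$$d(A_\pm)=(3s^2+3s^2\pm2ts^3)/s=6s\pm2ts^2 .$$
For $t\ne0$ this gives the last three pairs in (a). For $\{4,8\}$ we have $s=1$, and $1\pm R:A\to A_\pm$ is an isomorphism. Its inverse and the conjugate inverse add up to the inclusion of $A_\pm$. Dualizing gives the assertion on $f_{A_\pm}$.

For $t=0$ we are in (b). The cyclic isogeny $\varphi$ factors through $A_\pm$ as two isogenies of degree $s$. So $A_\pm[s]$ is the direct sum of two cyclic subgroups defined over $L$ and exchanged by conjugation. This gives the first two properties. An automorphism as in the third maps $A$ isomorphically onto $A'$, so $s=1$.

Finally, suppose $A\cap A'\ne0$. Lemma 5 forces $|A\cap A'|=2$ and $n=s=1$. The kernel of $A\times A'\to J$ lies in the kernel of the pulled-back polarization, so it is generated by a point $(P,\varphi P)$ of order $2$. Both degrees $4$ and $8$ are then halved. ∎

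From now on $X=X_0^+(N)$ and $J=J_0^+(N)$. Extending the terminology of [BD1], we call $(N,A)$ an *admissible pair* if $A$ is an elliptic curve of degree $3$ in $J$, of any rank and with any field of definition.

## 3. The admissible pairs defined over $\mathbb Q$

Let $\psi(N)=[\mathrm{SL}_2(\mathbb Z):\Gamma_0(N)]$. If $(N,A)$ is admissible over $\mathbb Q$, Ogg's point count gives, as in [BD1, §2],
$$\tfrac{\ell-1}{12}\psi(N)+2^{\omega(N)}\le6(\ell+1)^2\qquad\text{for all primes }\ell\nmid N.\tag{3.1}$$
Hence $\psi(N)\le624,564,636,752$ when the least such $\ell$ is $2,3,5,7$ respectively, and otherwise $N=210$. So $N\le623$, and every proper divisor of $N$ is less than $200$.

Let $F=\sum a_nq^n$ be a rational newform of level $M\le200$ dividing $N$. Let $\varepsilon$ be its $w_M$-eigenvalue, $E$ its strong Weil curve and $m$ the modular degree. Let $\Lambda_1\subset\Lambda$ be its period lattices on $\Gamma_1(M)$ and $\Gamma_0(M)$, and put $k=[\Lambda:\Lambda_1]$.

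In this range $\Lambda$ is the Néron lattice of $E$ [ARS, Appendix]. By Stevens [St, Theorems 2.3 and 7.1], $\Lambda_1$ is the Néron lattice of the *minimal curve* $E_{\min}$ of the class. This curve has an isogeny, étale on Néron models, to every curve of the class. Thus every Néron lattice in the class contains $\Lambda_1$, with cyclic quotient.

Put $r=N/M$. For $j\mid r$ let $\iota_j:X_0(N)\to X_0(M)$ be induced by $\tau\mapsto j\tau$, and put $e_j=jF(q^j)\,dq/q$. Then $w_N^*e_j=\varepsilon e_{r/j}$.

Let $G$ be the Petersson Gram matrix of the $e_j$ on $X_0(N)$, divided by the norm of $F$ on $X_0(M)$. It is known explicitly ([SY]; see also [DO, §2]). Put $b_p=p$ if $p\mid M$, and $b_p=p+1$ otherwise. Then $G$ is the tensor product, over $p^n\parallel r$, of symmetric matrices of size $n+1$ with diagonal entries $p^{n-1}b_p$. Their entries at distance $h\geq1$ from the diagonal are
$$p^{n-h}a_p^h\quad\text{if }p\mid M,\qquad p^{n-h}(a_{p^h}-a_{p^{h-2}})\quad\text{if }p\nmid M,$$
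where $a_{1/p}=0$. Put $\delta(c)=c^{\mathsf T}Gc/2k$.

**Lemma 8.** *The elliptic curves $A\subset J$ over $\mathbb Q$ in the class of $E$ correspond to the primitive integer vectors $\pm(c_j)_{j\mid r}$ with $c_{r/j}=\varepsilon c_j$. We have $A\cong E_{\min}$, its Néron differential pulls back to $\pm\sum c_je_j$, and*
$$d(A)=m\,\delta(c).$$
*If $\varepsilon=1$, then $k=1$ and $m$ is even. If $\varepsilon=-1$, then $\delta$ takes integer values.*

The integrality of the coordinates $c_j$ is due to Jeon and Kwon [JK], and the correction by the Shimura subgroup, here the factor $k$, appears in [DJKO]. We give a direct proof of the form we need.

*Proof.* The period map $\Gamma_0(M)\to\Lambda/\Lambda_1$ factors through the lower right entry, taken in $(\mathbb Z/M)^\times/\pm1$.

Let $\varepsilon=1$. Since $w_M$ has fixed points, the parametrization factors through $X_0^+(M)$, so $m$ is even. For $\gamma=\left(\begin{smallmatrix}a&b\\Mb&d\end{smallmatrix}\right)\in\Gamma_0(M)$, both $w_M$ and $\gamma w_M$ are elliptic, so $\gamma$ has period $0$. Every prime $d\nmid2M$ that splits in $\mathbb Q(\sqrt{-M})$ occurs in such a matrix. These primes and $-1$ generate $(\mathbb Z/M)^\times$, so $k=1$.

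If $\varepsilon=-1$, then $\sum c_j=0$. In both cases, therefore, $\sum c_je_j$ has its periods in $\Lambda_1$. It defines a map $X\to E_{\min}$ of degree $m\delta(c)$. This map factors through $f_A$, where $A$ is the curve attached to the line $\mathbb Qc$.

Write $\sum c_j'e_j$ for the pull-back of the Néron differential of $A$, and put $\lambda(q)=\sum a_nq^n/n$. By the Néron mapping property (as in [Ed]), $\sum c_j'\lambda(q^j)$ is the logarithm of a point of the formal group of $A$ with coordinate in $q\mathbb Z[[q]]$. The étale isogenies $E\leftarrow E_{\min}\to A$ identify the formal groups, so the same is true of each $\lambda(q^j)$. Subtract these in increasing order of $j$ and read off the leading coefficient at each step. This gives $c_j'\in\mathbb Z$. The Néron lattice of $A$ contains $\Lambda_1$, so $d(A)\ge m\delta(c)$. Hence our map is $f_A$.

Finally, let $\varepsilon=-1$. Integrating $e_i-e_{r/i}$ over $\iota_j^*H_1(X_0(M),\mathbb Z)$ gives $(G_{j,i}-G_{j,r/i})\Lambda\subset\Lambda_1$. So $k$ divides all these differences, and $\delta(c)\in\mathbb Z$. ∎

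In particular,
$$d(A)=\frac mk(b_p+\varepsilon a_p)\ \text{ if }r=p,\qquad d(A)=\frac mk(b_p^2-a_p^2)\ \text{ if }r=p^2,\ \varepsilon=-1.\tag{3.2}$$

**Proposition 9.** *For $g\ge2$, the admissible pairs over $\mathbb Q$ are given by the rank one classes*
$$92b,\ 124a,\ 163a,\ 185c,\ 196a,\ 236a,\ 243a,\ 269a$$
*with $N$ equal to the conductor, and by the following table.*

| class | $N$ | class | $N$ |
|---|---|---|---|
| 11a | 99, 132 | 27a | 108, 162, 189, 243, 351 |
| 14a | 112 | 33a | 66 |
| 17a | 102, 187 | 36a | 108 |
| 19a | 76, 133, 209 | 52a | 104 |
| 20a | 60, 100, 140 | 57b | 114, 171 |
| 24a | 144 | 73a | 146 |

*Proof.* If the conductor is $N$, the condition is $\varepsilon=1$ and $m=6$. For $N\le623$ this gives the eight classes found in [BD1]. Assume now $r>1$.

Let $\varepsilon=1$. Then $c^{\mathsf T}Gc$ is even, and hence so is $d(A)$, unless $r$ is a square whose prime factors are odd and divide $M$. But $M\ge37$, and $M\geq57$ if $3\mid M$. So this exception violates (3.1).

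Let $\varepsilon=-1$. Then $m\in\{1,3\}$, which leaves the sixteen classes in Table B1. We must solve $\delta(c)=3/m$. We use the basis $e_j-e_{r/j}$, and note that $\delta$ is even as soon as it is even on this basis.

*Case $r=p$.* The equation is $b_p-a_p=3k/m$, and Hasse's bound gives $p\le23$. The solutions are:

- $p=11$ for 17a;
- $p=7,11$ for 19a;
- $p=3,5,7$ for 20a;
- $p=7,13$ for 27a;
- $p=3$ for 36a and 57b;
- $p=2$ for 33a, 52a, 57b and 73a.

*Case $r=p^2$.* The equation $b_p^2-a_p^2=3k/m$ holds exactly for $p=3$ and 11a, for $p=2$ and 19a, and for $p=2,3$ and 27a.

*Case $r=pp'$ with $p\neq p'$.* Put $\alpha=b_pb_{p'}-a_pa_{p'}$ and $\beta=a_pb_{p'}-b_pa_{p'}$. Then $|\beta|<\alpha$ and
$$2k\delta=(\alpha+\beta)(x+y)^2+(\alpha-\beta)(x-y)^2.$$
If $\delta$ is odd, then $x+y$ and $\alpha/k$ are odd, and $\delta\ge\alpha/k$. Degree $1$ is impossible, so the condition is $\alpha=3k/m$. For our classes $|a_p|\le\frac23b_p$, whence $b_pb_{p'}\le27$. The solutions are $r=6$ for 17a, 24a and 27a.

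*Case $r=p^n$ with $n\ge3$.* By (3.1), either $r\in\{8,16\}$ or $(M,r)=(11,27)$. In the latter case $\delta=6x^2+9y^2\neq 3$.

Let $M$ be odd and put $a=a_2$. For $r=8$ the values of $k\delta$ on the basis are $(3-a)(a^2+3a+4)$ and $4(3-a)$. For $r=16$ they are $(9-a^2)(a^2+2)$ and $4(9-a^2)$. Since $k\mid3-a$, the form $\delta$ is even.

If $4\mid M$, then $\delta=(r/k)(x^2+y^2)$ is even. There remains 14a. Here $\delta=3x^2-4xy+4y^2$ for $r=8$, and $\delta=5x^2-4xy+4y^2$ for $r=16$. Only the first form represents $3$.

*The other cases.* By (3.1), $r\in\{12,18,20,24\}$ and
$$N\in\{132,168,180,198,204,220,228,240,252,264,270,288,300\}.$$
For $N=132$ the class is 11a, and $e_1+e_2-e_6-e_{12}$ has $\delta=3$. The other levels have $g\geq11$. By Lemma 5, $c$ is then an eigenvector of all Atkin–Lehner involutions.

Write $r=pr'$ with $p\nmid r'$. Then $c=(1,\pm1)\otimes c'$ and
$$k\delta(c)=(b_p\pm a_p)\,c'^{\mathsf T}G'c',$$
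where $G'$ is the Gram matrix for $r'$. With the plus sign, $c'$ is antisymmetric and $2k$ divides the last factor, so $\delta$ is even. With the minus sign, $k\mid b_p-a_p$ and $c'$ is symmetric. The last factor is then even unless $r'=9$ and $3\mid M$. This leaves 15a at $N=270$, where $\delta=16x^2+(2x-3y)^2\ne3$. ∎

## 4. The admissible pairs not defined over $\mathbb Q$

We recall the geometric structure of the abelian variety $A_F$ of a newform $F$ with trivial character ([Sh], [Ri]).

- If $F$ has CM, then $A_F$ is geometrically isogenous to a power of an elliptic curve with CM by the same field.
- If $F$ has no CM, then $A_F$ has no CM factor. It is absolutely simple unless a conjugate of $F$ is a nontrivial quadratic twist of $F$. It has a geometric elliptic factor only if $a_p^2\in\mathbb Q$ for all good $p$.
- Two varieties without CM have a common geometric factor only if their forms are quadratic twists of each other, up to conjugation.

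If a newform and its twist by a quadratic character of conductor $h$ both have level dividing $N$, then $h^2\mid N$. So all abelian subvarieties of $J$ are defined over $\mathbb Q$, unless $N$ is divisible by $16$ or by the square of an odd prime.

**Proposition 10.** *Let $g\ge5$ and $N\notin\{162,196,243\}$. Let $(N,A)$ be admissible, with $A$ not defined over $\mathbb Q$. Then either $N=144$ and $A$ is isogenous to 24a over its field of definition, or $A$ has field of definition $\mathbb Q(\sqrt D)$ and is isogenous over this field to $E$, as follows.*

| $N$ | 112 | 126 | 153 | 175 | 176 | 207 |
|---|---|---|---|---|---|---|
| $D$ | −1 | −3 | −3 | 5 | −1 | −3 |
| $E$ | 112a | 21a | 153b | 175b | 176c | 207a |

*Proof.* Lemma 5 gives $g\le10$. This leaves the 25 levels listed in Appendix B.

*The levels $208$, $216$ and $192$.* For $N=208$ the involution $w_{16}$ has exactly two fixed points on $X$, and the same holds for $w_8$ when $N=216$. The quotients have genus $5$. This contradicts Lemma 6.

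When $64\mid N$, the automorphism $S:\tau\mapsto\tau+\frac14$ of $X_0(N)$ commutes with $w_NSw_N$. So $\rho=Sw_NSw_N$ acts on $X$. The involution $z=\rho^2$ has fixed points on $X$, because $zw_N=S^2w_NS^2$ is conjugate to $w_N$.

For $N=192$, the involution $w_3$ acts freely on $X$, with quotient of genus $5$. It inverts $S$ and $\rho$, so $zw_3=\rho w_3\rho^{-1}$ has the same properties. By Lemma 6 both act on $A$ as $+1$. Then so does $z$, contrary to Lemma 6(1).

For the other levels, $A$ lies in the part of $J$ given by one of the families in Table B2.

*Families of quadratic twists, $N\ne256$.* The curve $A$ projects nontrivially to at least two of the $\mathbb Q$-isotypic components of $J$. If $N=144$ and 24a is among them, we are in the first alternative of the statement. Apart from this, three components can occur only for $N=225$, which we postpone.

Let the two projections be $A_\pm$. For the six levels in the statement there is only one such family, and $A$ is as described. For the others we compare the degrees in Table B2 with Lemma 7. Only the following possibilities survive.

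- $N=200$, $\{50a,50b\}$, $s=1$. The minimal curves have the distinct $j$-invariants $-25/2$ and $-121945/32$, which is not allowed.
- $N=200$, $\{20a,100a\}$, $s=4$. The prime $3$ is inert in $\mathbb Q(\sqrt5)$, but $a_3=\pm2$.
- $N=242$, $\{11a,121d\}$, or $N=225$, $\{75a,225e\}$, with $s=4$. These curves have no rational point of order $2$, so their $2$-division fields are not quadratic.
- $N=150$ or $225$, two of the classes 15a, 45a, 75b, with $s=2$. The minimal curves of 45a and 75b have $2$-division field $\mathbb Q(\sqrt{-15})$. So $L=\mathbb Q(\sqrt{-15})$, $N=225$, and the classes are 45a and 75b. But $w_9$ acts on these by opposite signs, which forces $s=1$.
- $N=160$, $\{20a,80b\}$, with degrees $8$ and $4$. The minimal curve of 80b is $A_-:y^2=x^3-x^2-x$, and $f_{A_-}=f+\bar f$ for a map $f$ over $\mathbb Q(i)$. This equation has discriminant $80$, so it stays minimal over $\mathbb Z[i]$. By the Néron mapping property, the pull-back of $\omega=dx/2y$ by $f$ has $q$-expansion in $\mathbb Z[i][[q]]$. Hence $f_{A_-}^*\omega$ has even coefficients. By Lemma 8 it equals $\pm(e_1-e_2)$, a contradiction.

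Now let $N=225$, so $g=8$, and suppose there are three components. Decompose the inclusion of $A$ orthogonally in $\operatorname{Hom}(A,J)\otimes\mathbb Q$. The degree form takes rational values $x_1,x_2,x_3$ on the three parts, with sum $3$. Let $R_i$ be $+1$ on the $i$-th component and $-1$ on the other two. Then $R_iA$ is a Galois conjugate of $A$, and the homomorphism $A\to R_iA$ of Lemma 5 is $(2x_i-3)R_i$.

Its degree $(2x_i-3)^2$ is an integer at most $2$. So every $x_i\ge1$, hence every $x_i=1$, and $R_i|_A$ is an isomorphism. Then $1+R_i$ is a homomorphism on $A$, and the degree of its image divides $4x_i=4$. This contradicts Table B2.

*The surface of level $63$.* Let $F$ be the newform 63.2.a.b. For $N=126$, the involution $w_9$ acts as $+1$ on this factor and has fixed points on $X$. So Lemma 6 excludes $A$.

For $N=189$, the factor is the image of $A_F\subset J_0(63)$ under $\theta=\iota_1^*-\iota_3^*$. Since $a_3(F)=0$, we have $\iota_{1*}\theta=3$ on $A_F$, and $\theta$ pulls $\Theta$ back to three times the polarization of $J_0(63)$. So $A=\theta(A_0)$, where $A_0\subset J_0(63)$ has odd degree $d_0$.

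Let $U$ be the automorphism $\tau\mapsto\tau+\frac13$. Then $1+U+U^2$ kills $A_F$, because $X_0(63)/U\cong X_0(21)$. For the inclusion $\jmath$ of $A_0$, the relation $\jmath+U\jmath=-U^2\jmath$ gives $d_0=2d_0+2\jmath^\vee U\jmath$. Here $\jmath^\vee U\jmath\in\operatorname{End}A_0=\mathbb Z$. So $d_0$ is even, a contradiction.

*The level $343$.* Here $g=10$, so the conjugates of $A$ are pairwise orthogonal by Lemma 5. They lie in the four-dimensional CM part of $J$, so there are at most four of them.

The Hecke characters of 343.2.a.a and 49a differ by a character of order $7$. Hence the absolute Galois group of $\mathbb Q(\sqrt{-7})$ acts on the $\mathbb Q(\sqrt{-7})$-vector space $\operatorname{Hom}_{\overline{\mathbb Q}}(49a,J)\otimes\mathbb Q$ through a group of order $7$. Its fixed space is the line of the factor 49a. The line of $A$ has an orbit of size at most $4$, so it is stable. The eigenvalue is a seventh root of unity in $\mathbb Q(\sqrt{-7})$, hence $1$. Thus $A$ is the factor 49a, which is defined over $\mathbb Q$.

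*The level $256$.* Here $g=9$. Suppose $A$ belongs to the family of 128a. It is then defined and isogenous to 128a over $\mathbb Q(\zeta_8)$, so $|X(\mathbb F_9)|\le3(16-a_3^2)=36$. But $X_0(256)(\mathbb F_9)$ contains $64$ supersingular points and $16$ cusps. Hence $|X(\mathbb F_9)|\ge40$, a contradiction.

The other family has CM by $\mathbb Q(i)$. Its differentials are spanned by
$$u_1=e_1-e_8,\quad u_2=e_2-e_4\ \ (32a),\qquad u_3=e_1-e_4\ \ (64a),\qquad u_4=e_1\ \ (256b).$$
The three newforms are supported on exponents $\equiv1\pmod4$, and $w_NSw_N\in\Gamma_0(64)$. It follows that $\rho^*=i$ on $u_1,u_3$ and $\rho^*=-1$ on $u_2,u_4$. The differentials fixed by $z$ are spanned by $u_2$, $u_4$ and that of 256a. So $z$ has $8$ fixed points.

Suppose $zA\ne A$. Lemma 6 gives $a=-1$. So the components of the differential of $A$ in $\langle u_2,u_4\rangle$ and $\langle u_1,u_3\rangle$ have squared norms in the ratio $1:2$. Then $f_{A*}\rho^*f_A^*=-1+2i$ has degree $5$, against Lemma 5.

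So $zA=A$, and $z$ acts on $A$ as $-1$. Thus $A\subset B=A_1+A_3$, where $A_1,A_3$ correspond to $u_1,u_3$. Both have degree $4$ by Lemma 8, so $\chi(B)\mid16$. Let $R$ be $+1$ on $A_1$ and $-1$ on $A_3$. Since 64a is the twist of 32a by $2$, the curve $RA\neq A$ is a conjugate of $A$ over $\mathbb Q(i)$. Lemma 5 forces $\chi(B)=8$, $n=1$ and $A\cap RA=0$. As for $N=225$, $R|_A$ is an isomorphism. Then $1\pm R$ embed $A$ in $J$, with images $A_1,A_3$ of degrees $4$ and $8$ in some order. This is a contradiction. ∎

**Proposition 11.** *Each of the six columns in Proposition 10 occurs.*

*Proof.* Write $N=h^2M$, where $(h,M)$ is $(3,14)$, $(3,17)$, $(3,23)$, $(4,7)$, $(4,11)$ or $(5,7)$. Let $Y$ be the curve of $\Gamma(h)\cap\Gamma_0(M)$. After rescaling $\tau$ by $h$, the curve $X$ is $Y/H$. Here $H$ is generated by $W=\left(\begin{smallmatrix}0&-1\\M&0\end{smallmatrix}\right)$ and the diagonal matrices of $\mathrm{PSL}_2(\mathbb Z/h)$.

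For $h=3,4$ we have $Y\cong X_0(N)$ and $M\equiv-1\pmod h$. So $W$ inverts the element $\gamma=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)\in\mathrm{PSL}_2(\mathbb Z/h)$ of order $3$. We obtain a map of degree $3$ from $X$ to $X'=Y/\langle W,\gamma\rangle$. The characters of $S_3$ give
$$g(X')=g-\tfrac12\bigl(g(Y)-g(Y/\gamma)\bigr).$$
For $h=3$ we have $Y/\gamma\cong X_0(3M)$. For $h=4$, $\gamma$ has two fixed points above each elliptic point of order $3$ of $X_0(M)$. The genera are therefore as follows, and $g(X')=1$ in every case.

| $N$ | 126 | 153 | 207 | 112 | 176 |
|---|---|---|---|---|---|
| $g,\ g(Y),\ g(Y/\gamma)$ | 7, 17, 5 | 6, 15, 5 | 8, 21, 7 | 5, 11, 3 | 7, 19, 7 |

For $h=5$, the cover $Y\to X_0^+(7)\cong\mathbb P^1$ has group $\mathrm{PGL}_2(\mathbb F_5)\cong S_5$. Its inertia generators are two transpositions, a $3$-cycle and a $5$-cycle. The group $H$ has index $3$ in the centralizer $S_2\times S_3$ of the transposition $W$. Put $X'=Y/(S_2\times S_3)$. The action of $S_5$ on the ten unordered pairs gives $2g(X')-2=-20+3+3+6+8=0$.

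For $N\ne112$ these maps are not defined over $\mathbb Q$, by Proposition 9. Let $N=112$. Complex conjugation acts on $\mathrm{PSL}_2(\mathbb Z/4)\cong S_4$ through $\operatorname{diag}(1,-1)$, and moves $\langle\gamma\rangle$. If the map were defined over $\mathbb Q$, its differential would be invariant under the alternating group. The quotient of $Y$ by that group is a double cover of $X_0(7)$ branched only at the two cusps, so it has genus $0$. This is impossible. ∎

*Proof of Theorem 2.* Combine Propositions 9, 10 and 11. The three levels left out of Proposition 10 already occur in Proposition 9. ∎

## 5. The cubic points of $X_0^+(N)$

We now prove Theorem 1.

If $g\le2$, then $X$ has a function of degree $3$ over $\mathbb Q$ [BD1, §4]. Each level in the table of (i) is either trigonal over $\mathbb Q$ [Or, Theorem 1.1] or one of the eight rank one levels of Proposition 9. So (i) is sufficient for every $K$, by Lemma 3.

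Let $g\ge5$, with $N$ not in (i). Then $X$ has no function of degree $3$ over $\overline{\mathbb Q}$ [HS]. By Lemma 3, $\Gamma_3'(X,K)$ is infinite exactly when some admissible $A$ is defined over $K$ and has positive rank over $K$. The classes 112a, 153b, 175b, 176c and 207a have rank one over $\mathbb Q$. So Propositions 9–11 give precisely the conditions in (iii), (iv) and (v).

By [FH] and [HS], the remaining levels are the hyperelliptic ones $60,66,85,94,104$ and ten trigonal levels of genus $4$.

### 5.1 The hyperelliptic levels

These curves have no function of degree $3$. For $N=94$ the genus is $4$ and $J$ contains no elliptic curve. So $\Gamma_3'(X,K)$ is always finite, by Lemma 3. The other four curves have genus $3$.

**Proposition 12.** *For $N\in\{60,66,85,104\}$, the set $\Gamma_3'(X,K)$ is infinite if and only if $J(K)$ is infinite.*

*Proof.* Cubic divisors inject into $\operatorname{Pic}^3X(K)$, which gives one direction.

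Suppose $J(K)$ is infinite. Choose a simple abelian subvariety $A\subset J$ with $A(K)$ infinite. It is absolutely simple, so $A(K)$ is Zariski dense. Let $P$ be a rational point that is not a Weierstrass point, and let $\eta_P$ span $H^0(\Omega^1(-2P))$. We have $h^0(3P)=1$.

Assume there are only finitely many cubic points. Then almost all $K$-points of $3P+A$ lie in the finite union of the sets $Q+W_2$, $Q\in X(K)$. So $3P+A\subset Q+W_2$ for one $Q$, and necessarily $Q=P$. Thus $2P+A\subset W_2$. Comparing tangent spaces at $2P$ shows that $\eta_P$ restricts to $0$ on $A$. We find a cusp $P$ for which this fails.

For $N=60,85,104$, the Jacobian has no repeated factor. The three Hecke eigenlines are spanned by forms $q+\beta q^2+\cdots$, with the following values of $\beta$.

| $N$ | factors of $J$ | $\beta$ |
|---|---|---|
| 60 | 15a, 20a, 30a | $-1,\ 0,\ -3$ |
| 85 | 17a and a surface | $-1,\ -1\pm\sqrt2$ |
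| 104 | 26a, 26b, 52a | $-1,\ 1,\ -2$ |

In each row the three values are distinct. So $\infty$ is not a Weierstrass point, and $\eta_\infty$ has a nonzero component on every eigenline. Hence $\eta_\infty|_A\ne0$.

For $N=66$ we have $J\sim(11a)^2\times33a$. Take $u=e_1-e_6$ and $v=e_2-e_3$ for 11a, and $t=e_1-e_2$ for 33a. Their expansions begin $q-2q^2$, $2q^2$ and $q-q^2$. So $\infty$ is not a Weierstrass point, and
$$\eta_\infty=2u+v-2t,\qquad\eta_{w_2\infty}=u+2v+2t.$$
The 11a-components of these two forms are independent, and their 33a-components are nonzero. So they do not both vanish on $A$. ∎

### 5.2 The trigonal levels of genus $4$

Let $N\in\{70,82,90,108,117,161,173,199,251,311\}$. Since $X$ has a rational point, it has a function of degree $3$ over $K$ exactly when the rulings of its canonical quadric are defined over $K$. By Appendix A this means $\sqrt D\in K$, with $D$ as in (iii). The next proposition therefore completes the proof of Theorem 1.

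**Proposition 13.** *Suppose $\sqrt D\notin K$. Then $\Gamma_3'(X,K)$ is infinite if and only if $N=108$ and (iv) or (v) holds.*

*Proof.* If the set is infinite, let $A$ be the curve given by Lemma 3.

For $N=161,173,199,251,311$ there is no elliptic curve in $J$. For $N=70$ the elliptic curves are 14a and 35a, and for $N=82$ the only one is 82a. All three have degree $2$ by Lemma 8, so Lemma 4(1) excludes them.

For $N=117$, the quotient $X/w_9$ has genus $2$. Its Jacobian is isogenous to the absolutely simple surface of level $39$. So $A$ lies in the Prym variety, against Lemma 4(3).

For $N=90$ we have $J\sim(15a)^2\times30a\times45a$. As $\sqrt{-3}\notin K$, these classes stay distinct over $K$. On the 15a-part, Lemma 8 gives the form $2x^2+2y^2$. So there are two orthogonal curves $E_1,E_2$ of degree $2$, and $w_2$ exchanges them.

The two bielliptic involutions commute. Their product has a quotient of genus $2$, with Prym variety $E_1+E_2$. This surface has $\chi=4$, so $E_1\cap E_2=0$. By Lemma 4(3), $A$ is the factor 30a or 45a, and $A[2]\cap E_1\ne0$. But $w_2$ acts on $A$ as $\pm1$, so it fixes $A[2]$ pointwise. Hence $A[2]\cap E_1\subset E_1\cap E_2=0$, a contradiction.

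For $N=108$ we have $J\sim27a\times36a\times54a\times54b$, with degrees $3,3,6,2$ by (3.2). In particular (iv) is sufficient. Let $A_6,A_2$ be the last two curves, and put $B=A_6+A_2$. Then $\chi(B)$ divides $12$. It also divides $9$, as one sees from the complementary surface. So $\chi(B)=3$ and $|A_6\cap A_2|=4$, which means $A_6[2]=A_2[2]$.

Suppose $\sqrt{-3}\notin K$. Then $A_6$ and $A_2$ are the only elliptic curves in $B$ defined over $K$, and Lemma 4(1),(2) excludes both. So $A$ is $K$-isogenous to 27a or 36a, and (iv) holds.

Suppose $\sqrt{-3}\in K$. Then $A$ is $K$-isogenous to 27a, 36a or 54b, so (iv) or (v) holds.

It remains to show that (v) is sufficient. By Lemma 8, $A_6$ is 54a3 and $A_2$ is 54b1. The twist of 54b1 by $-3$ is 54a1. So there is an isogeny $\varphi:A_6\to A_2$ of degree $3$ over $\mathbb Q(\sqrt{-3})$. The curve 54b1 has discriminant $-216$ and no rational point of order $2$. Hence the Galois action on its $2$-torsion over $\mathbb Q(\sqrt{-3})$ has image $\mathrm{GL}_2(\mathbb F_2)$, and $\varphi$ must be the identity on $A_6[2]=A_2[2]$.

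It follows that $x\mapsto x+\varphi(x)$ is twice a homomorphism $A_6\to J$. This homomorphism pulls $\Theta$ back to a divisor of degree $(6+3\cdot2)/4=3$. Its image is an elliptic curve of degree $3$, defined and isogenous to 54b over $\mathbb Q(\sqrt{-3})$. Lemma 3 finishes the proof. ∎

## Appendix A. The rulings of the canonical quadrics

For the ten levels of §5.2, the quadric in [BD1, Appendix A] has the shape $x\,\ell(z,w)+Q(y,z,w)$. The tangent plane $\ell=0$ cuts it in one line from each ruling. These lines are the factors of the binary form below, whose discriminant is $D$ up to a square.

| $N$ | $\ell$ | binary form | $D$ |
|---|---|---|---|
| 70 | $z$ | $y^2-8yw+9w^2$ | 7 |
| 82 | $z-3w$ | $y^2-6yw+10w^2$ | −1 |
| 90, 161, 311 | $z-w$ | $y^2-3yw+3w^2$ | −3 |
| 108 | $z$ | $y^2-4yw+w^2$ | 3 |
| 117 | $z$ | $y^2-yw+4w^2$ | −15 |
| 173 | $z+2w$ | $y^2-yw-9w^2$ | 37 |
| 199 | $z+2w$ | $y^2-7yw+4w^2$ | 33 |
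| 251 | $z-2w$ | $y^2-yw-w^2$ | 5 |

## Appendix B. The levels and isogeny classes to consider

**Table B1.** The classes of conductor at most $200$ with $m\in\{1,3\}$.

| $m$ | $k$ | classes |
|---|---|---|
| 1 | 5 | 11a |
| 1 | 4 | 15a, 17a |
| 1 | 3 | 14a, 19a, 27a |
| 1 | 2 | 20a, 21a, 24a, 32a |
| 1 | 1 | 36a, 49a |
| 3 | 2 | 33a, 52a, 57b, 73a |

The other classes whose degrees we use have the following values of $m/k$.

| $m/k$ | classes | $m/k$ | classes |
|---|---|---|---|
| 2/3 | 35a | 12 | 100a |
| 1 | 40a, 48a, 55a, 64a | 24 | 121d, 275a |
| 2 | 45a, 50a, 50b, 54a, 54b, 56a, 80a, 80b | 32 | 245c |
| 4 | 56b, 63a, 72a, 82a, 112b | 48 | 225e |
| 6 | 75a, 75b, 75c, 121a, 121c | 72 | 289a |
| 8 | 112a, 112c, 171b | | |

For $N>4$ we have $g=\frac12(g(X_0(N))+1)-\frac14\nu_N$. Here $\nu_N=h(-4N)+h(-N)$ if $N\equiv3\pmod4$, and $\nu_N=h(-4N)$ otherwise, where $h$ is the class number. If $g\le10$, Ogg's count and the Weil bound give $(\ell-1)\psi(N)/24\le\ell^2+1+20\ell$ for all primes $\ell\nmid N$, so $N\le1080$.

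The genus formula then gives the levels with $5\le g\le10$ that are divisible by $16$ or by the square of an odd prime. They are $162,196,243$, together with the 25 levels of Proposition 10: namely $192,208,216$ and those in Table B2.

**Table B2.** Each family consists of the $\mathbb Q$-simple factors of $J$ that share a geometric elliptic factor. A family formed by one class of elliptic curves over $\mathbb Q$ is omitted if the class has no CM or has multiplicity one, since all its elliptic curves are defined over $\mathbb Q$. An exponent is a multiplicity. A number in parentheses is the degree $d(A)$ given by Lemma 8. The labels 63.2.a.b (dimension $2$) and 343.2.a.a (dimension $3$) are those of [LM].

| $N$ | $g$ | families |
|---|---|---|
| 112 | 5 | {56b, 112a} |
| 126 | 7 | {21a², 63a}, {63.2.a.b} |
| 144 | 5 | {24a², 48a (2), 72a (8)} |
| 150 | 8 | {15a², 75b (12)}, {50a (6), 50b (10)}, {75a (6), 75c (30)} |
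| 153 | 6 | {51a, 153b} |
| 160 | 7 | {20a², 80b (4)}, {40a (4), 80a (4)} |
| 171 | 5 | {19a (4), 171b (4)} |
| 175 | 5 | {35a, 175b} |
| 176 | 7 | {44a, 176c} |
| 189 | 7 | {21a (4), 63a (12)}, {63.2.a.b} |
| 200 | 7 | {20a², 100a (24)}, {50a (6), 50b (6)} |
| 207 | 8 | {69a, 207a} |
| 224 | 9 | {14a², 112c (16)}, {56a (8), 112b (8)}, {56b (16), 112a (16)} |
| 225 | 8 | {15a², 45a (12), 75b (12)}, {75a (24), 75c (12), 225e (24)} |
| 242 | 9 | {11a², 121d (24)}, {121a (24), 121c (12)} |
| 245 | 8 | {35a (4), 245c (16)} |
| 256 | 9 | {128a, 128b, 128c, 128d}, and {32a², 64a, 256b} with CM |
| 275 | 9 | {55a (4), 275a (12)} |
| 289 | 7 | {17a (4), 289a (36)} |
| 343 | 10 | {49a, 343.2.a.a} with CM |
| 279, 361 | 9 | none |
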